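# THE SUBSPACE PROBLEM FOR WEIGHTED INDUCTIVE LIMITS AND THE MAXIMUM PRINCIPLE

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification: primary 46E10, secondary 46A13, 30H05.*

This note gives an elementary proof of the theorem by which Bonet and Taskinen [BT1, Theorem 5] answered a question of Bierstedt, Meise and Summers [BMS]. The theorem says that a weighted inductive limit of Banach spaces of holomorphic functions need not be a topological subspace of its counterpart for continuous functions, and that the associated weighted sup-seminorms need not give its topology. On the unit disc our example is the sequence of radial weights

$$v_k(z)=\max\{1-|z|,\ s-ks^2\}^k,\qquad s=\sin\frac1{1-|z|}.$$

By the maximum principle each of them defines the space $H^\infty$, in which the powers $z^n$ have norm one. In the inductive limit of spaces of continuous functions these powers tend to zero. The construction works on every domain in $\mathbb C^N$ which carries a non-constant bounded holomorphic function, including both domains used in [BT1], and it yields all the conclusions of Proposition 4 and Theorem 5 of that paper. From function theory we need only the maximum principle and Montel's theorem.

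Weighted sup-seminorms make it possible to estimate directly in an inductive limit. By [BMS] they describe its topology if each $v_k$ is followed by some $v_l$ for which $v_l/v_k$ vanishes at infinity. The counterexample in [BT1] starts from a non-bornological sequence space. It embeds this space as a complemented subspace by means of outer functions, radial limits and a Neumann series, and then passes to two variables. Later, Bonet and Vogt [BV] embedded strong duals of Köthe echelon spaces in projective hulls on the disc, Bonet and Melikhov [BMe] obtained examples of entire functions by interpolation, and Bonet and Taskinen [BT2] found an example in $\mathbb C^2$ with regularly decreasing weights. (These three papers are described from memory, and nothing below depends on them.) Our proof uses no sequence space and no embedding. It does not reproduce the auxiliary embedding theorem of [BT1], or the additional features of the later examples. The positive results for radial weights in [BB] concern weights which decrease to zero at the boundary, whereas ours oscillate.

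Several ingredients have a history. The idea of keeping the $k$-th weight large on a set which moves with $k$ comes from the weights $u_k$ in [BT1, Section 3]. That the maximum principle lets very different weights define the same space is a basic point in the theory of associated weights [BBT]. The behaviour of the powers $z^n$ is familiar from the strict topology on $H^\infty$; see [RS].

## 1. Notation and preliminaries.

Let $G$ be open in $\mathbb C^N$. A *weight* is a strictly positive continuous function $v$ on $G$. We put $p_v(f)=\sup_G v|f|$, and write $Cv(G)$ and $Hv(G)$ for the Banach spaces of continuous, respectively holomorphic, functions with $p_v(f)<\infty$. A decreasing sequence $V=(v_k)_{k\ge1}$ of weights defines the locally convex inductive limits

$$\mathcal VC(G)=\operatorname{ind}_k Cv_k(G),\qquad \mathcal VH(G)=\operatorname{ind}_k Hv_k(G).$$

Let $\overline V$ be the set of weights $\overline v$ such that $\overline v/v_k$ is bounded for every $k$. The *projective hull* $C\overline V(G)$ consists of the continuous functions on which all the seminorms $p_{\overline v}$, $\overline v\in\overline V$, are finite, and it carries the topology of these seminorms. Its subspace of holomorphic functions is $H\overline V(G)$. The inclusion $\mathcal VC(G)\to C\overline V(G)$ is clearly continuous.

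Following [BM], we say that $V$ satisfies *condition* $(M)$ if, for every $m$ and every set $Y$ which is not relatively compact in $G$, there is $k>m$ with $\inf_Y v_k/v_m=0$. As in [BT1], a space is called *Montel* if its bounded sets are relatively compact; barrelledness is not required.

The next three facts are standard in this theory (cf. [BMS]), and we include their proofs. Only the first is needed in Section 2.

**(A)** *For every absolutely convex neighbourhood $U$ of zero in $\mathcal VC(G)$ there are numbers $a_k>0$ such that $U$ contains each continuous function $f$ which satisfies, for some $l$,*

$$|f|\,\min_{k\le l}a_kv_k\le1\quad\text{on }G.\tag{1}$$

Indeed, choose $a_k$ so that $2^{-k}U$ contains the ball of radius $1/a_k$ in $Cv_k(G)$. If (1) holds, then $|f|\le h:=\sum_{k\le l}(a_kv_k)^{-1}$. The functions $f_k=f/(h\,a_kv_k)$, $k\le l$, have sum $f$ and satisfy $a_kv_k|f_k|\le1$. Hence $f\in\sum_{k\le l}2^{-k}U\subset U$.

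**(B)** *Any numbers $a_k>0$ can be increased so that $\overline v=\inf_k a_kv_k$ is a finite minimum on each compact set. Then $\overline v\in\overline V$.*

It suffices to arrange that $a_kv_k\ge a_1v_1$ on the $k$-th member of an increasing fundamental sequence of compact subsets of $G$.

**(C)** *Every bounded subset of $C\overline V(G)$ is contained and bounded in some $Cv_m(G)$.*

Otherwise there are functions $f_j$ in the set and points $z_j$ with $v_j(z_j)|f_j(z_j)|>j$. Choose $a_k\ge1$ so that $a_kv_k(z_j)\ge v_j(z_j)$ for the finitely many $j<k$. The same inequality holds for $j\ge k$, since $V$ decreases. The weight given by (B) then satisfies $p_{\overline v}(f_j)>j$ for all $j$, a contradiction.

## 2. Main construction.

From now on $G$ is a connected open subset of $\mathbb C^N$ which carries a non-constant bounded holomorphic function $g$. We normalize $g$ so that $\|g\|_\infty=\sup_G|g|=1$. Then $|g|<1$ on $G$, so the powers $g^n$ tend to zero uniformly on compact sets, while $\|g^n\|_\infty=1$.

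The function

$$d(z)=\min\{\operatorname{dist}(z,\partial G),\ (1+|z|)^{-1}\}$$

is continuous with values in $(0,1]$, and $\{d\ge t\}$ is compact for every $t>0$. On the unit disc, $d(z)=1-|z|$. We define

$$s=\sin(1/d),\qquad b_k=\max\{d,\ s-ks^2\},\qquad v_k=b_k^{\,k}.$$

Since $0<b_{k+1}\le b_k\le1$, the sequence $V=(v_k)$ is a decreasing sequence of weights bounded by $1$, and

$$v_k\le b_k\,v_m\qquad\text{for }k>m.\tag{2}$$

The first lemma shows that, for holomorphic functions, each weight is as good as the constant $1$. The second shows that the weights are nevertheless small at infinity when taken together.

**Lemma 1.** *Every holomorphic function $f$ on $G$ satisfies*

$$p_{v_k}(f)\le\|f\|_\infty\le(4k)^k\,p_{v_k}(f).$$

*Hence $\mathcal VH(G)$ is the Banach space $H^\infty(G)$.*

*Proof.* The first inequality holds because $v_k\le1$. Given $z\in G$, choose $0<t<d(z)$ with $\sin(1/t)=1/(2k)$. The open set $\{d>t\}$ contains $z$ and is relatively compact in $G$. On its boundary $d=t$, so that $s-ks^2=1/(4k)$ and $v_k\ge(4k)^{-k}$ there. The maximum principle gives $|f(z)|\le(4k)^kp_{v_k}(f)$. ∎

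**Lemma 2.** *For every $m$ and every sequence of numbers $a_k>0$ there are an index $l$ and a compact set $K\subset G$ such that*

$$\min_{k\le l}a_kv_k\le v_m\quad\text{on }G\setminus K.$$

*Proof.* Take an integer $l>\max\{m,a_{m+1}\}$ and let $K=\{d\ge\min(1/l,1/a_l)\}$. Consider a point outside $K$. If $s\le1/l$ at this point, then $b_{m+1}\le1/l\le1/a_{m+1}$. If $s>1/l$, then $s-ls^2<0$, so $b_l=d\le1/a_l$. By (2), $a_kv_k\le v_m$ holds at the point for $k=m+1$ in the first case and for $k=l$ in the second. ∎

**Theorem 3.** *The sequence $(g^n)$ tends to zero in $\mathcal VC(G)$ but not in $\mathcal VH(G)$. In particular, $\mathcal VH(G)$ is not a topological subspace of $\mathcal VC(G)$.*

*Proof.* By Lemma 1 the sequence does not tend to zero in $\mathcal VH(G)$. Let $U$ be an absolutely convex neighbourhood of zero in $\mathcal VC(G)$. Take $(a_k)$ from (A), and then $l$ and $K$ from Lemma 2 with $m=1$. Outside $K$, the function $f=g^n$ satisfies the inequality in (1) for every $n$, since $|g^n|v_1\le1$. On $K$ it does so for large $n$, by uniform convergence to zero. Hence $g^n\in U$ for large $n$. ∎

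## 3. The projective hull.

We keep $G$, $g$ and $V$ as above and prove the remaining assertions of [BT1, Proposition 4 and Theorem 5]. In the next proposition, everything after condition $(M)$ could be quoted from [BM], but it also follows quickly from Lemma 2.

**Proposition 4.** *The sequence $V$ satisfies $(M)$, the identity $\mathcal VC(G)=C\overline V(G)$ holds algebraically and topologically, and $H\overline V(G)$ is a Montel space whose bounded sets are metrizable.*

*Proof.* Suppose that $\inf_Yv_k/v_m>0$ for all $k>m$. Then there are numbers $a_k$, $k\ge1$, with $a_kv_k>v_m$ on $Y$. By Lemma 2, $Y$ lies in a compact set. This proves $(M)$.

The algebraic identity follows from (C). Let $U$ be an absolutely convex neighbourhood of zero in $\mathcal VC(G)$. Take $(a_k)$ from (A) and increase it as in (B), which preserves (A). Put $\overline v=\inf_ka_kv_k$, and let $f\in C\overline V(G)$ satisfy $p_{\overline v}(f)\le1$. There are $m$ and $c>0$ with $v_m|f|\le c$. Lemma 2, applied to $(ca_k)$, shows that the inequality in (1) holds for some $l$ outside a compact set $K$. After increasing $l$ we have $\min_{k\le l}a_kv_k=\overline v$ on $K$, so it holds on $K$ too. Thus $f\in U$, and the two topologies agree.

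Finally, fix $m$, $\overline v\in\overline V$ and $\varepsilon>0$. Lemma 2 with $a_k=\varepsilon^{-1}\sup_G(\overline v/v_k)$ gives a compact set $K$ outside which $\overline v\le\varepsilon v_m$. Therefore

$$p_{\overline v}(f)\le\varepsilon\,p_{v_m}(f)+\sup_K\overline v|f|\qquad(f\in Hv_m(G)).$$

The topology of $H\overline V(G)$ is finer than the compact-open topology, and this estimate shows that the two coincide on each closed ball of $Hv_m(G)$. By Montel's theorem these balls are compact and metrizable. By (C), every bounded subset of $H\overline V(G)$ lies in such a ball. ∎

**Theorem 5.** *Let $G\subset\mathbb C^N$, $N\ge1$, be a domain with a non-constant bounded holomorphic function, and let $V$ be the sequence of Section 2. Then, in addition to the properties in Proposition 4:*

(a) *$\mathcal VH(G)$ is not a topological subspace of $\mathcal VC(G)$, and it is not a Montel space;*

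(b) *$\mathcal VH(G)$ and $H\overline V(G)$ are equal as vector spaces but have different topologies;*

(c) *$H\overline V(G)$ is neither bornological nor a (DF)-space.*

*Proof.* The first part of (a) is Theorem 3. The sequence $(g^n)$ is bounded in $\mathcal VH(G)$ and has no cluster point there, since it tends to zero pointwise and $\|g^n\|_\infty=1$. So $\mathcal VH(G)$ is not Montel.

The algebraic identity in (b) follows from (C). By Theorem 3, $g^n\to0$ in $H\overline V(G)$ but not in $\mathcal VH(G)$, so the topologies differ.

For (c), let $B=\{f:\|f\|_\infty\le1\}\subset H\overline V(G)$. This set is absolutely convex, and it absorbs all bounded sets by (C) and Lemma 1. It is not a neighbourhood of zero, because $2g^n\to0$ and $2g^n\notin B$. Hence $H\overline V(G)$ is not bornological. Moreover, if $(z_j)$ is dense in $G$, then

$$B=\bigcap_j\{f\in H\overline V(G):|f(z_j)|\le1\}$$

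is a countable intersection of closed absolutely convex neighbourhoods of zero. In a (DF)-space, by definition, such an intersection is a neighbourhood of zero whenever it absorbs all bounded sets. So $H\overline V(G)$ is not a (DF)-space. ∎

**Remark.** Lemma 1 can be weakened. It suffices that, for some set $S\subset G$ with $\sup_S|g|=1$, the seminorm $q(f)=\sup_S|f|$ is continuous on every $Hv_k(G)$. If also $v_1\le1$ and the conclusion of Lemma 2 holds, the proofs of Theorem 3, Proposition 4 and Theorem 5 apply with $q$ in place of $\|\cdot\|_\infty$ and with $(z_j)$ dense in $S$. This has two consequences.

(i) The steps of the inductive limit can be made strictly increasing. On $G\times\mathbb C$ take the weights $v_k(z)(1+|w|)^{-k}$ and $S=G\times\{0\}$. Lemma 2 persists, because the index $m+1$ also works wherever $|w|\ge a_{m+1}$. The function $w^{k+1}$ lies in step $k+1$ but not in step $k$.

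(ii) The embedding theorem of [BT1] can be avoided even for the weights of that paper. They satisfy $(M)$, as is checked there, and $(M)$ implies the conclusion of Lemma 2. Otherwise there would be points $y_l$ leaving every compact set with $a_kv_k(y_l)>v_m(y_l)$ for $k\le l$, and $Y=\{y_l\}$ would violate $(M)$. Take $g(z_1,z_2)=z_1$ and $S=\{(ir,0):1/2<r<1\}$. The $k$-th weight of [BT1] is at least $(k+2)^{-1/2}$ on the circles $\{(ir,z_2):|z_2|=k+1\}$, so the maximum principle in $z_2$ gives the continuity of $q$.
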